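\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\PII}[1]{\mathrm P_2^{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-abelian $\mathrm P_2$ systems: monodromy manifolds]
{Monodromy manifolds and a Jimbo--Miwa linearization for the non-abelian second Painlev\'e systems}
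\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct conserved monodromy data for all three matrix Painlev\'e II systems of Adler and Sokolov, with arbitrary admissible coefficients, and prove that they determine the solution. Resonant solutions are included. For the two systems that had no monodromy description, and for matrices of size $n\le3$, the data that occur are exactly the semistable ones. A parity obstruction shows that this statement fails for $n=4$. We also find the missing non-degenerate Jimbo--Miwa pair and give the contours for its Laplace transformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The second Painlev\'e equation has three classical linearizations: the Flaschka--Newell (FN), Jimbo--Miwa (JM) and Harnad--Tracy--Widom (HTW) pairs \cite{FN,JM,HTW}. They are related by a Fabry transformation and a Laplace transformation \cite{JKT}. Their Stokes multipliers lie on an affine cubic, the monodromy surface, which parametrizes the solutions \cite{FN,PS}.

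Adler and Sokolov \cite{AS} found three matrix analogs of this equation. As first order systems they read
\begin{align*}
\PII0:&\quad f'=-f^2+g-\tfrac12x-b, && g'=fg+gf+\theta;\\
\PII1:&\quad f'=-f^2+g-\tfrac12x, && g'=2fg+a;\\
\PII2:&\quad f'=-f^2+g-\tfrac12x-b, && g'=3fg-gf+2[b,f]+a,\qquad [b,a]=2b.
\end{align*}
Here $f,g$ are functions of $x\in\C$ with values in $\Mat_n(\C)$, the matrices $a,b$ are constant, and $\theta\in\C$.

Bobrova \cite{B} compared the linearizations of these systems and left three problems. First, her JM pair for $\PII2$ is degenerate. Second, the existence of contours for the Laplace transformation is assumed. Third, monodromy surfaces are proposed only for $\PII0$ with scalar $b$. For $\PII1$ and $\PII2$ the data considered there are not conserved, and she asks whether a gauge transformation can repair this. The other descriptions known to us also concern $\PII0$: Bertola and Cafasso \cite{BC} treat diagonal $b$ with distinct entries, and Bertola, Cafasso and Rubtsov \cite{BCR} treat $b=0$ with non-resonant $[f,g]$.

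We solve these three problems. Section \ref{sec:JM} deals with the first two.

\begin{thm}\label{thm:JM}
The $\PII2$ system is the zero-curvature condition of a non-degenerate $3\times3$ block pair of the JM type, polynomial in $f,g,a,b$. The Laplace transforms of its solutions along two explicit contours span the solutions of the HTW pair.
\end{thm}

The gauge asked for in \cite{B} exists, but it is non-local: it is given by a solution of $U'=fU$. It turns all three systems into deformations of one kind of linear problem. In Section \ref{sec:mon} we attach to this problem a \emph{monodromy datum}. It consists of three $n\times n$ Stokes matrices, local data at the singular points, and a linear map $\Lambda$ that records $a$ and $b$. A datum defines two homogeneous Riemann--Hilbert problems depending on $x$. It is called \emph{balanced} if, for some $x$, they have only the zero solution. Below, solutions of the nonlinear systems are considered up to analytic continuation.

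\begin{thm}\label{thm:RH}
For each of $\PII0,\PII1,\PII2$, every $n$ and all admissible coefficients, the monodromy datum of a solution is independent of $x$. It defines a bijection between the solutions and the equivalence classes of balanced data.
\end{thm}

Explicit matrix equations for the data are given in Subsection \ref{sec:expl}. Being balanced is a transcendental condition. The next theorem compares it with \emph{semistability}, a condition of linear algebra that is void when the Stokes data are irreducible.

\begin{thm}\label{thm:ss}
Consider $\PII1$, $\PII2$, or $\PII0$ with $b=0$.
\begin{enumerate}
\item[(i)] Every balanced datum is semistable.
\item[(ii)] If $n\le3$, every semistable datum is balanced. Hence the solutions are in bijection with the classes of semistable data.
\item[(iii)] For $n=4$ there are a matrix $a$ and an irreducible datum for $\PII1$ that comes from no solution.
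\end{enumerate}
\end{thm}

The general theory of Stokes data \cite{Bo,Sab} classifies connections on bundles of arbitrary splitting type. It does not say whether the bundle becomes trivial along a given flow, and this is what Theorem \ref{thm:ss} addresses. Generic splitting types have been studied for universal isomonodromic deformations in rank two \cite{Heu} and in positive genus \cite{BHH}. Here there is only one time, and the leading coefficient has multiple eigenvalues.

Several ideas are borrowed. The variables $U,V$ and the Schr\"odinger equation with a matrix spectral parameter appear in the reductions of \cite{AS}. The three-term relation for recessive solutions is Sibuya's \cite{Si1}. The filtered spaces of wave functions follow \cite{SW}, and the use of splitting types and semistability goes back to Bolibruch; see \cite{BMM}. The obstruction in (iii) is of the same nature as Mumford's parity theorem \cite{Mum}.

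We use the following standard facts; $x$ is a holomorphic parameter.
\begin{enumerate}
\item[(F1)] A formal splitting of a linear system into blocks with distinct leading exponentials is the asymptotic expansion of holomorphic splittings in sectors, locally uniformly in $x$. With two exponentials, a solution recessive in a sector is determined by its expansion and keeps it in the two adjacent sectors \cite{Si2}.
\item[(F2)] (Malgrange--Sibuya.) Take a cocycle of invertible matrices on the overlaps of sectors covering a neighbourhood of $\mu=\infty$, asymptotic to $I$ to all orders. Locally in $x$ it equals $\Gamma_k^{-1}\Gamma_{k-1}$, where the $\Gamma_k$ are holomorphic and have a common expansion $I+O(\mu^{-1})$ \cite{Si2,Sab}.
\item[(F3)] In a holomorphic family of degree zero bundles on $\mathbb P^1$ over a disc, either no bundle is trivial, or all are trivial off a discrete set. In the second case there is a trivialization meromorphic in $x$ \cite{Mal,Sab}.
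\item[(F4)] A formal Fuchsian system is formally equivalent, by a gauge tangent to $I$, to a convergent one. Formal equivalences between convergent Fuchsian systems converge \cite{Sab}.
\end{enumerate}

\section{The HTW--JM correspondence}\label{sec:JM}

\subsection{A common form of the HTW pairs}
Put $\beta=b,\,0,\,b/3$ for $\PII0,\PII1,\PII2$, respectively. Put $\gamma=g$ in the first two cases and $\gamma=g-2\beta$ in the third. The first equation of each system becomes
\begin{equation}\label{eq:f}
f'=-f^2+\gamma-\beta-\tfrac12x .
\end{equation}
We consider compatible systems for a vector $\psi(\mu,x)\in\C^n$ of the form
\begin{equation}\label{eq:lax}
\psi''=(v-\mu)\psi,\qquad \partial_\mu\psi=(2+G)\psi'-K\psi .
\end{equation}
Here $v=v(x)$, and $G,K$ are rational in $\mu$, with
\begin{equation}\label{eq:GK}
G=\frac{v+x/2}{\mu}+O(\mu^{-2}),\qquad
K=\frac{v'+1/2-T}{2\mu}+O(\mu^{-2}).
\end{equation}
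The second expansion defines the matrix $T$. The column $\Psi=(\psi,\psi')$ satisfies a system $\partial_\mu\Psi=\cA\Psi$, and we put $\nabla=\partial_\mu-\cA$.

Let $\cO$ be the ring of entire functions of $\mu$. It acts on $\C^n$ by $\mu\mapsto\beta$. For $e=\sum e_k\mu^k\in\cO^n$ write $[e]_\beta=\sum\beta^ke_k$. An invertible solution $U$ of
\begin{equation}\label{eq:U}
U''=Uv-\beta U
\end{equation}
defines an $\cO$-linear surjection
\begin{equation}\label{eq:Lambda}
\Lambda:\cO^{2n}\to\C^n,\qquad \Lambda(e^1,e^2)=[U'e^1-Ue^2]_\beta .
\end{equation}
The three systems correspond to the following conditions.
\begin{align*}
(\mathrm C_0):&\quad T=\theta, && \nabla(\Ker\Lambda)\subset\cO^{2n};\\
(\mathrm C_1):&\quad \nabla(\Ker\Lambda)\subset\cO^{2n}, && \Lambda\circ\mu\nabla=-a\Lambda;\\
(\mathrm C_2):&\quad T=0,\quad \mu\nabla(\cO^{2n})\subset\cO^{2n}, && \Lambda\circ\mu\nabla=-\tfrac12a\Lambda .
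\end{align*}

\begin{prop}\label{prop:lax}
Let $(f,g)$ solve $\PII i$, let $U$ be an invertible solution of $U'=fU$, and put $v=U^{-1}\gamma U-x/2$. Then \eqref{eq:U} holds, and $v$ is part of a compatible system \eqref{eq:lax}, \eqref{eq:GK} satisfying $(\mathrm C_i)$.

Conversely, every compatible system \eqref{eq:lax}, \eqref{eq:GK} with an invertible solution of \eqref{eq:U} that satisfies $(\mathrm C_i)$ arises in this way. The solution is given by $f=U'U^{-1}$ and $\gamma=U(v+x/2)U^{-1}$.
\end{prop}

Under these substitutions \eqref{eq:U} is equivalent to \eqref{eq:f}. The rest of the proof occupies the next two subsections. We use the frame
\[
W=(w_1,w_2)=(U'\psi-U\psi',\,U\psi),
\]
in which
\begin{equation}\label{eq:Wx}
w_1'=(\mu-\beta)w_2,\qquad w_2'=-w_1+2fw_2 .
\end{equation}
In this frame $\Lambda=[w_1]_\beta$, and $\Ker\Lambda$ is given by $w_1\in(\mu-\beta)\cO^n$.

\subsection{Cases $\PII0$ and $\PII1$}
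Put $V=U^{-1}g$, so that $v=VU-x/2$. For $\PII0$ we have $V'=Vf+\theta U^{-1}$, and for $\PII1$ we have $V'=U^{-1}(fg+a)$. One more differentiation gives $V''=vV-V\beta$ in both cases. Define
\begin{equation}\label{eq:GKV}
G=V(\mu-\beta)^{-1}U,\qquad K=V(\mu-\beta)^{-1}U'.
\end{equation}
Then $\partial_\mu\psi=2\psi'-Vz$, where $z=(\mu-\beta)^{-1}w_1$ and $z'=U\psi$. Since
\[
\bigl(\partial_x^2-v+\mu\bigr)(2\psi'-Vz)=2v'\psi-2(VU)'\psi=-\psi,
\]
the system is compatible. It has $T=V'U-VU'$ and
\begin{equation}\label{eq:A}
\cA=\begin{pmatrix}0&2\\2(v-\mu)-VU&0\end{pmatrix}
+\begin{pmatrix}V\\V'\end{pmatrix}(\mu-\beta)^{-1}\begin{pmatrix}-U'&U\end{pmatrix}.
\end{equation}
Hence $\nabla(\Ker\Lambda)\subset\cO^{2n}$. If $\beta=0$, then also $\Lambda\circ\mu\nabla=-(UV'-U'V)\Lambda$. Finally, $g=UV$ gives
\begin{equation}\label{eq:g}
g'=fg+gf+UTU^{-1}=2fg+(UV'-U'V).
\end{equation}
So $(\mathrm C_0)$ or $(\mathrm C_1)$ holds.

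Conversely, suppose that $\nabla(\Ker\Lambda)\subset\cO^{2n}$. We have
\[
G\psi'-K\psi=-GU^{-1}w_1+(GU^{-1}U'-K)U^{-1}w_2 .
\]
Thus $GU^{-1}(\mu-\beta)$ and $GU^{-1}U'-K$ are entire. By \eqref{eq:GK}, the first is a matrix $V$ independent of $\mu$ and the second is zero. This gives \eqref{eq:GKV}, hence \eqref{eq:A} and \eqref{eq:g}. The remaining part of $(\mathrm C_0)$ or $(\mathrm C_1)$ turns \eqref{eq:g} into the second equation of the system.

\subsection{Case $\PII2$}
Put $u=2f^2-\gamma+x$ and
\[
R=(r_{ij})=\begin{pmatrix}2\beta f+\frac12a&-\beta(u+2\beta)\\-\gamma&-[f,\gamma]-2\beta f-\frac12a\end{pmatrix}.
\]
The HTW pair for $\PII2$ \cite{AS,BS,B} consists of \eqref{eq:Wx} and
\begin{equation}\label{eq:HTW}
\partial_\mu W=\left[\begin{pmatrix}-2f&2\mu+u\\-2&2f\end{pmatrix}+\frac R\mu\right]W .
\end{equation}
Its zero-curvature condition, which is equivalent to $\PII2$, amounts to \eqref{eq:f} together with
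\begin{equation}\label{eq:R}
R'=\left[\begin{pmatrix}0&-\beta\\-1&2f\end{pmatrix},R\right].
\end{equation}
The $(2,1)$ entry of \eqref{eq:R} is the second equation of $\PII2$:
\begin{equation}\label{eq:kappa}
\gamma'+[\gamma,f]=2\kappa,\qquad \kappa=f\gamma+2\beta f+\tfrac12a .
\end{equation}
In terms of $\psi$, the second row of \eqref{eq:HTW} has the form \eqref{eq:lax} with $\mu G=U^{-1}\gamma U$ and $\mu K=U^{-1}\kappa U$. Equation \eqref{eq:kappa} says that $T=0$. The first row of \eqref{eq:HTW} reads
\[
\mu\partial_\mu w_1=\tfrac12aw_1+(\mu-\beta)\bigl(-2fw_1+(2\mu+u+2\beta)w_2\bigr).
\]
So $\Lambda\circ\mu\nabla=-\frac12a\Lambda$ on constant columns. The identity extends to $\cO^{2n}$, because $[\mu\nabla,\mu]=\mu$ and $[-\frac12a,\beta]=\beta$. This proves $(\mathrm C_2)$.

Conversely, assume $(\mathrm C_2)$. Then $\mu G=U^{-1}\gamma U$, and $\mu K=U^{-1}\kappa U$ with $2\kappa=\gamma'+[\gamma,f]$. Hence
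\[
\mu\partial_\mu w_2=-(2\mu+\gamma)w_1+(2\mu f+\gamma f-\kappa)w_2 .
\]
By \eqref{eq:Wx} we have $w_1=2fw_2-w_2'$. It follows that the coefficient of $w_1$ in $\mu\partial_\mu w_1$ is $-2\mu f+\kappa-f\gamma$. The last condition in $(\mathrm C_2)$ gives $-2\beta f+\kappa-f\gamma=\frac12a$, which is \eqref{eq:kappa}. Proposition \ref{prop:lax} is proved.

\subsection{The JM pair for $\PII2$}
The ansatz of \cite{B} keeps the size of the pair equal to two. We instead take $w_2$ and both components of $W/\mu$ as unknowns, as is natural in the duality of \cite{Y}. For $Y=(\eta,y_1,y_2)$ consider
\begin{equation}\label{eq:JM}
\begin{aligned}
\partial_\lambda Y&=\begin{pmatrix}
2\lambda^2+x-\gamma&r_{11}+(\lambda+f)\gamma&r_{12}-(\lambda+f)r_{22}\\
2(\lambda-f)&\gamma&-r_{22}\\-2&0&0\end{pmatrix}Y,\\
\partial_xY&=\begin{pmatrix}\lambda+f&\frac12\gamma&-\frac12r_{22}\\1&0&-\beta\\0&-1&2f\end{pmatrix}Y .
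\end{aligned}
\end{equation}
Let $L_0=\{1+te^{\pm i\pi/3}:t\ge0\}$ and $L_k=e^{-2\pi ik/3}L_0$. For a solution $Y$, put $y=(y_1,y_2)$ and
\begin{equation}\label{eq:Laplace}
W(\mu,x)=\mu\int_{L_k}e^{2\lambda\mu}\,y(\lambda,x)\,d\lambda,
\qquad |\arg(-\mu)-2\pi k/3|<\pi/6 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:JM}]
\emph{Compatibility.} Expand the zero-curvature condition of \eqref{eq:JM} in $\lambda$. At order $\lambda$, the entries $(1,2)$ and $(1,3)$ give the second row of \eqref{eq:R}. At order $\lambda^0$, the entry $(2,1)$ gives \eqref{eq:f}, and then the entries $(1,2)$ and $(1,3)$ give the first row of \eqref{eq:R}. All other entries vanish or repeat these equations. This part holds over any associative algebra.

\emph{Convergence.} The $\lambda$-equation splits formally into blocks of sizes $n$ and $2n$, with matrices $2\lambda^2+x+O(\lambda^{-1})$ and $O(\lambda^{-1})$. By (F1), all solutions grow at most polynomially near the rays $\lambda^3<0$. On a ray $\lambda^3>0$, the solutions of polynomial growth form a subspace of codimension $n$. So \eqref{eq:Laplace} converges, and integration by parts leaves no boundary terms.

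\emph{The transformed system.} Put $\xi=(f-\lambda)\eta+\frac12(Ry)_2$. The $\lambda$-equation is equivalent to
\[
-\tfrac12\partial_\lambda y=(\xi,\eta),\qquad
2\lambda\xi=-2f\xi-\partial_\lambda\eta+u\eta+(Ry)_1 .
\]
The transformation replaces $-\frac12\partial_\lambda$ by $\mu$ and $2\lambda$ by $\partial_\mu$. Thus $W$ is the transform of $(\xi,\eta)$. The last equation and the definition of $\xi$ become the two rows of \eqref{eq:HTW}. The $x$-equations for $y_1,y_2$ become \eqref{eq:Wx}.

\emph{Completeness.} Take $k=0$; the other cases are the same. Shifting $L_0$ to the right shows that $W$ decays as $\mu\to-\infty$. The solutions with this property form an $n$-dimensional space (Subsection \ref{sec:formal}).

Suppose that $W=0$. Then $\int_{L_0}e^{-2\lambda t}Y\,d\lambda=0$ for $t>0$. Multiplying by $t^{j-1}$ and integrating, we get $\int_{L_0}\lambda^{-j}Y\,d\lambda=0$ for all $j\ge N$, with $N$ large. So the Cauchy integral of $\lambda^{-N}Y$ vanishes to the left of $L_0$. By the jump formula it equals $\pm\lambda^{-N}Y$ to the right, and therefore $Y$ grows polynomially on $\lambda>0$.

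The kernel of \eqref{eq:Laplace} thus has codimension at least $n$, and the image is the whole space of decaying solutions. These spaces for $k=0$ and $k=1$ are complementary, again by Subsection \ref{sec:formal}.
\end{proof}

\section{Non-abelian monodromy manifolds}\label{sec:mon}

\subsection{Formal solutions}\label{sec:formal}
Put $\mu=-\zeta^2$ and $\Theta=x\zeta-\frac43\zeta^3$, with $\arg\zeta\in\mathbb R$. The Riccati equation $\sigma'+\sigma^2=v+\zeta^2$ has a unique formal solution
\[
\sigma=\zeta+\frac v{2\zeta}-\frac{v'}{4\zeta^2}+\cdots .
\]
The subspaces $\psi'=\sigma(\pm\zeta)\psi$ split the $x$-equation in \eqref{eq:lax}. They also split the $\mu$-equation. Indeed, by compatibility an off-diagonal block $X$ satisfies $X'=\sigma(\pm\zeta)X-X\sigma(\mp\zeta)$, and comparison of leading terms gives $X=0$.

On the first subspace, $\partial_\zeta\psi=-2\zeta((2+G)\sigma-K)\psi$. Separating even and odd powers of $\zeta$ shows that \eqref{eq:GK} is equivalent to
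\begin{equation}\label{eq:block}
-2\zeta\bigl((2+G)\sigma-K\bigr)=\partial_\zeta\Theta+\frac{T-1/2}{\zeta}+O(\zeta^{-2}).
\end{equation}
Apply (F4) at one value of $x$, and extend in $x$ by $F'=(\sigma-\zeta)F$. We obtain a formal matrix solution
\begin{equation}\label{eq:formal}
F(\zeta,x)\chi(\zeta),\qquad \chi=\zeta^{-1/2}E(\zeta)e^{\Theta},\qquad F=I+O(\zeta^{-1}).
\end{equation}
Here $E$ does not depend on $x$, and $\zeta\,\partial_\zeta E\,E^{-1}$ is holomorphic at infinity with value $T$. In particular, $T$ is constant. No non-resonance assumption is needed. Define $h$ by $E(e^{2\pi i}\zeta)=E(\zeta)h$.

Let $\zeta_k=e^{-i\pi k}\zeta$ and $\Sigma_k=\{|\arg\zeta-\pi k/3|<\pi/2\}$. By (F1), the $\mu$-equation has a unique $n\times n$ solution with $\psi_k\sim F(\zeta_k,x)\chi(\zeta_k)$ in $\Sigma_k$. It is recessive on the central ray of $\Sigma_k$. It also solves the $x$-equation, since the defect is a recessive solution with zero expansion. The matrix
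\[
\Psi_k=\begin{pmatrix}\psi_k&\psi_{k+1}\\\psi_k'&\psi_{k+1}'\end{pmatrix}
\]
is fundamental.

We have $\chi(\zeta_{k-1})=-\chi(\zeta_{k+1})h$. Hence $\psi_{k-1}+\psi_{k+1}h$ is recessive on the central ray of $\Sigma_k$, and
\begin{equation}\label{eq:Stokes}
\Psi_{k-1}=\Psi_kS_k,\qquad S_k=\begin{pmatrix}s_k&I\\-h&0\end{pmatrix}.
\end{equation}
The matrices $s_k$ are constant, because both sides solve both equations. Uniqueness also gives $\psi_k(e^{2\pi i}\mu)=-\psi_{k-3}(\mu)h^{-1}$. Therefore
\begin{equation}\label{eq:M}
s_{k+3}=hs_kh^{-1},\qquad \Psi_3(e^{2\pi i}\mu)=\Psi_3(\mu)M,\qquad
M=-S_3S_2S_1\diag(h,h)^{-1}.
\end{equation}

\subsection{Monodromy data}

\begin{defn}\label{def:triple}
A \emph{triple} $\cD=(E,s,\Phi)$ of size $n$ consists of:
\begin{itemize}
\item a fundamental matrix $E(\zeta)$ of an $n\times n$ Fuchsian system at infinity, with $T$ and $h$ as above;
\item matrices $s_1,s_2,s_3\in\Mat_n(\C)$, which define $s_k$, $S_k$ and $M$ by \eqref{eq:Stokes} and \eqref{eq:M};
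\item a fundamental matrix $\Phi(\mu)$ of a $2n\times2n$ system $\partial_\mu\Phi=\cA\Phi$, such that $\cA$ is meromorphic on $\C$ with finitely many poles and $\Phi(e^{2\pi i}\mu)=\Phi(\mu)M$ for large $|\mu|$.
\end{itemize}
Its \emph{index} is $\delta=\tr T-\sum\res\tr\cA$. This is an integer, since $\det M=\det h$.

A \emph{monodromy datum} for $\PII i$ is a triple of index $0$ together with an $\cO$-linear surjection $\Lambda:\cO^{2n}\to\C^n$ satisfying $(\mathrm C_i)$. Equivalence of data is given by
\[
(E,s_k,\Phi,\Lambda)\sim\bigl(\Gamma E\omega,\ \omega^{-1}s_k\omega,\ Q\Phi\diag(\omega,\omega),\ \Lambda Q^{-1}\bigr),
\]
where $\omega\in GL_n(\C)$, $Q\in GL_{2n}(\cO)$, and $\Gamma(\zeta)$ is holomorphic and invertible at infinity.
\end{defn}

To a solution of $\PII i$ we attach $E$, $s$, $\Phi=\Psi_3(\cdot,x)$ and the map \eqref{eq:Lambda}. The index is zero, because $\det\Psi_3\sim\mathrm{const}\cdot\mu^{\tr T}$.

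\begin{prop}\label{prop:const}
The class of this datum depends neither on $x$ nor on the choices made.
\end{prop}

\begin{proof}
The $x$-equation is entire in $\mu$. Hence $\Psi_3(\mu,x)=Q(\mu,x)\Psi_3(\mu,x_0)$ with $Q(\cdot,x)\in GL_{2n}(\cO)$. Let $\psi$ be a solution of the $x$-equation that is entire in $\mu$. For any matrices $X_1(x),X_2(x)$,
\begin{equation}\label{eq:flat}
\partial_x[X_1\psi+X_2\psi']_\beta=\bigl[(X_1'+X_2v-\beta X_2)\psi+(X_1+X_2')\psi'\bigr]_\beta .
\end{equation}
For $(X_1,X_2)=(U',-U)$ this vanishes by \eqref{eq:U}. So $\Lambda Q$ is independent of $x$. Another choice of $U$ multiplies $\psi$ by a constant matrix on the left. By (F4), another choice of \eqref{eq:formal} replaces $E$ by some $\Gamma E\omega$. Both changes are equivalences.
\end{proof}

\subsection{The inverse problem}
Fix a triple. For an entire row $e$, split $\varphi=e\Phi$ as $(\varphi_3,\varphi_4)$, and define all $\varphi_k$ by $(\varphi_{k-1},\varphi_k)=(\varphi_k,\varphi_{k+1})S_k$. Let $H_j(x)$ be the space of those $\varphi$ for which
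\[
\varphi_k\,\chi(\zeta_k)^{-1}=O(\zeta^j)\quad\text{in closed subsectors of }\Sigma_k,\ \text{for all }k.
\]

\begin{lem}\label{lem:RR}
Locally in $x$, $H_j(x)=H^0(\mathbb P^1,\cE_j(x))$ for a holomorphic family of bundles of rank $2n$. These satisfy $\cE_{j+2}=\cE_j(1)$ and
\begin{equation}\label{eq:RR}
h^0(\cE_j)-h^1(\cE_j)=n(j+1)+\delta .
\end{equation}
Each $\varphi\in H_j(x)$ has an expansion $\varphi_k\sim c(\zeta_k)\chi(\zeta_k)$ with a series $c=c_j\zeta^j+c_{j-1}\zeta^{j-1}+\cdots$ that is the same for all $k$.
\end{lem}

\begin{proof}
Put
\[
\Psi^0_k=\begin{pmatrix}\chi(\zeta_k)&\chi(\zeta_{k+1})\\\zeta_k\chi(\zeta_k)&\zeta_{k+1}\chi(\zeta_{k+1})\end{pmatrix}.
\]
The matrix $\Psi_k^0S_k(\Psi^0_{k-1})^{-1}$ is exponentially close to $I$ for $|\arg\zeta-\pi k/3|<\pi/6$. By \eqref{eq:M}, these matrices form a cocycle on three sectors of the $\mu$-plane. Thus (F2) gives matrices $\Psi^\infty_k=\Gamma_k\Psi^0_k$ that satisfy \eqref{eq:Stokes} and \eqref{eq:M}.

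The ratio $\Psi_3^\infty\Phi^{-1}$ is single-valued and invertible for large $|\mu|$, and its determinant has winding number $\delta$. Write $\varphi=(e^1,e^2)\Psi_3^\infty$. Then $\varphi\in H_j(x)$ if and only if $e^1=O(\zeta^j)$ and $e^2=O(\zeta^{j-1})$. These conditions define a bundle of degree
\[
n\lfloor j/2\rfloor+n\lfloor(j-1)/2\rfloor+\delta=n(j-1)+\delta .
\]
Riemann--Roch gives \eqref{eq:RR}, and the expansions come from those of $\Gamma_k$.
\end{proof}

For a datum, choose an entire matrix $\Pi$ with $\Pi\cO^{2n}=\Ker\Lambda$, and put $\widehat\cD=(E,s,\Pi^{-1}\Phi)$. Since $\det\Pi$ has $n$ zeros, this triple has index $n$. We denote its spaces by $\widehat H_j(x)$.

\begin{defn}
A triple of index $nd$, $d\in\mathbb Z$, is \emph{balanced} if $H_{-1-d}(x)=0$ for some $x$. A datum is balanced if both $\cD$ and $\widehat\cD$ are.
\end{defn}

By (F3) applied to $\cE_{1-d}$, the vanishing then holds for all $x$ outside a discrete set.

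\begin{lem}\label{lem:inv}
Take a datum such that $H_{-1}(x)=0$ on a disc.
\begin{enumerate}
\item[(a)] There is a unique $n\times2n$ matrix $\psi$ with rows in $H_0(x)$ and leading coefficient $I$. It solves a system \eqref{eq:lax}, \eqref{eq:GK}, and $\Psi=(\psi,\psi')$ equals $Q\Phi$ with $Q\in GL_{2n}(\cO)$.
\item[(b)] $\Lambda Q^{-1}$ has the form \eqref{eq:Lambda}, where $U$ solves \eqref{eq:U}.
\item[(c)] $\widehat H_{-2}(x)=0$ if and only if $\det U(x)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The leading coefficient map $H_0(x)\to\C^n$ is injective, and so it is bijective by \eqref{eq:RR}. This defines $\psi$, holomorphically in $x$. The expansions show that $\Psi(\Psi_3^\infty)^{-1}$ is holomorphic and invertible at $\mu=\infty$. Hence the entire function $\det Q$ has winding number $\delta=0$ on large circles, and it has no zeros.

The operator $\partial_x^2+\mu$ acts on the series $c$ as $2\zeta\partial_x+\partial_x^2$. So the rows of $\psi''+\mu\psi$ lie in $H_0(x)$, and $\psi''+\mu\psi=v\psi$. The matrix $\partial_\mu\Psi\,\Psi^{-1}$ is meromorphic on $\C$ and at infinity, so it is rational. This gives the second equation in \eqref{eq:lax}. The expansion of $\psi$ has the form \eqref{eq:formal}, which implies \eqref{eq:block} and hence \eqref{eq:GK}.

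(b) Any $\cO$-linear map has the form $[X_1e^1+X_2e^2]_\beta$. For $\Lambda Q^{-1}$ the left side of \eqref{eq:flat} is zero. So $X_1=-X_2'$, and $U=-X_2$ solves \eqref{eq:U}.

(c) Consider the meromorphic rows whose product with $\Ker(\Lambda Q^{-1})$ is entire. Modulo entire rows they form a space of dimension $n$. The rows $p(\mu-\beta)^{-1}(U',-U)$, with $p$ constant, lie in this space. Since $\Lambda$ is surjective, such a row is entire only for $p=0$, so these rows fill the space. Therefore an element of $\widehat H_{-2}(x)$ has the form
\[
e\Psi+p(\mu-\beta)^{-1}(U'\psi-U\psi'),\qquad e\text{ entire}.
\]
The series of the second term is $pU\zeta^{-1}+O(\zeta^{-2})$. Thus $e\Psi\in H_{-1}(x)=0$, and $\widehat H_{-2}(x)\cong\{p:pU=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RH}]
Proposition \ref{prop:const} defines the map. For the datum of a solution, an element of $H_{-1}(x)$ is $e\Psi_3$ with $e$ entire and vanishing at infinity, so it is zero. Lemma \ref{lem:inv} therefore applies, and it returns $(\psi_3,\psi_4)$ and the original $U$. By part (c) the datum is balanced. It determines $f=U'U^{-1}$, and then $g$ by \eqref{eq:f}. An equivalence of data changes $U$ only by a constant right factor.

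Conversely, take a balanced datum. By Lemma \ref{lem:inv} and (F3), it defines $\psi$ and $U$, meromorphic in $x\in\C$, with $\det U\not\equiv0$. Condition $(\mathrm C_i)$ is invariant under $Q$. So Proposition \ref{prop:lax} gives a solution of $\PII i$. The components of $\psi$ are the recessive solutions of its linear problem, and hence its datum is the given one. The two constructions are inverse to each other.
\end{proof}

\subsection{Explicit equations}\label{sec:expl}
For $\PII1$ and $\PII2$ the only pole of $\cA$ is a simple pole at $0$. By Levelt's theorem \cite{Lev} we may take $\Phi=\mu^\Delta\mu^N$. Here $e^{2\pi iN}=M$, the eigenvalues of $N$ have real parts in $[0,1)$, the matrix $\Delta$ is diagonalizable with integer eigenvalues, and
\[
\mu\cA=\Delta+\mu^\Delta N\mu^{-\Delta}=\sum_{k\ge0}R_k\mu^k
\]
is a polynomial. The matrix $E$ has a similar form. Write $\Lambda(e)=[Ce]_\beta$ with a constant $n\times2n$ matrix $C$. The conditions on a datum become
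\begin{align*}
\PII1:&\quad \tr R_0=\tr T,\quad CR_0=aC,\quad R_0\Ker C=0,\quad \operatorname{rank}C=n;\\
\PII2:&\quad E=I,\quad\tr R_0=0,\quad \sum_k\beta^kCR_k=\tfrac12aC,\quad \sum_k b^k\operatorname{Im}C=\C^n .
\end{align*}

Call a datum \emph{non-resonant} if neither $T$ nor $R_0$ has two eigenvalues that differ by a non-zero integer. Then we may take $E=\zeta^T$ and $\Phi=\mu^{R_0}$, with $h=e^{2\pi iT}$ and $M=e^{2\pi iR_0}$. Equivalence reduces to the action of $GL_n(\C)$. Put $C=(p_1,p_2)$, and let $\varepsilon=e^{2\pi ia}$ for $\PII1$ and $\varepsilon=e^{\pi ia}$ for $\PII2$. The equation for $CR_0$ is the logarithmic form of $CM=\varepsilon C$, that is, of
\begin{equation}\label{eq:cubic}
\begin{aligned}
p_1(s_3s_2s_1-hs_1-s_3h)-p_2h(s_2s_1-h)+\varepsilon p_1h&=0,\\
p_1(s_3s_2-h)-p_2hs_2+\varepsilon p_2h&=0 .
\end{aligned}
\end{equation}
For $\PII2$ we have $h=I$. If moreover $n=1$, elimination of $C$ gives the classical cubic
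\[
s_1s_2s_3-s_1-s_2-s_3+2\cos\pi a=0 .
\]

For $\PII0$ we have $h=e^{2\pi i\theta}$. Suppose that $b$ is diagonalizable, with eigenvalues $b_l$ of multiplicities $n_l$. Then $\Lambda(e)=(C_le(b_l))_l$, where $C_l$ is an $n_l\times2n$ matrix of rank $n_l$. Condition $(\mathrm C_0)$ says that $\cA$ has at most a simple pole at $b_l$, with residue vanishing on $\Ker C_l$. So a datum consists of $s_1,s_2,s_3$, a factorization of $M$ into local monodromies, a Levelt form of each factor, and the matrices $C_l$. The traces of the residues add up to $n\theta$.

\begin{rem}
We do not use the cubic relations proposed in \cite{B} for $\PII0$. Their derivation treats the block trace as a conjugation invariant, or reverses products within a single relation between Stokes multipliers. Neither step is valid for general matrices.
\end{rem}

\subsection{Semistability}
In this subsection the only pole of $\cA$ is a simple pole at $0$. For the systems of Theorem \ref{thm:ss} this holds for both $\cD$ and $\widehat\cD$, because $\mu\nabla$ preserves $\cO^{2n}$ and $\Ker\Lambda$.

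Call $\cV\subset\C^n$ \emph{invariant} if it is preserved by $h,s_1,s_2,s_3$. The triple is \emph{irreducible} if there is no such subspace except $0$ and $\C^n$. For an invariant $\cV$, the flat subbundles spanned by $E\cV$ and $\Phi(\cV\oplus\cV)$ extend across the regular singular points. After an equivalence, $E$ and $\Phi$ are therefore block triangular. Their diagonal blocks define a triple on $\cV$, of index $\delta(\cV)$, and a quotient triple $\cD/\cV$, of index $\delta-\delta(\cV)$. The space $H_j$ of $\cD/\cV$ consists of those $\varphi\in H_j$ that vanish on $\cV\oplus\cV$.

\begin{defn}
A triple of index $nd$ is \emph{semistable} if $\delta(\cV)\ge d\dim\cV$ for every invariant $\cV$. A datum is semistable if both $\cD$ and $\widehat\cD$ are.
\end{defn}

For a non-resonant datum these conditions read
\[
\delta(\cV)=\tr T|_\cV-\tr R_0|_{\cV\oplus\cV}\ge0,\qquad
\delta(\cV)+\dim\sum_k\beta^kC(\cV\oplus\cV)\ge\dim\cV .
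\]

\begin{proof}[Proof of Theorem \ref{thm:ss}\,{\rm(i), (ii)}]
It is enough to consider one triple of index $nd$.

(i) Suppose that $\delta(\cV)<d\dim\cV$. Formula \eqref{eq:RR} for $\cD/\cV$ gives
\[
\dim H_{-1-d}(x)\ge d\dim\cV-\delta(\cV)>0
\]
for all $x$. So the triple is not balanced.

(ii) Let $n\le3$ and suppose that the triple is not balanced. We construct a subspace that violates semistability.

\emph{Step 1: the flag of leading coefficients.} Choose a disc on which the splitting types of $\cE_0$ and $\cE_{-1}$ are constant. Then all $H_j(x)$ form holomorphic bundles on it. Let $\cF_j(x)\cong H_j(x)/H_{j-1}(x)$ be the space of leading coefficients $c_j$. On the series $c$, the operator $\partial_x$ acts as $\zeta+\partial_x$, and $2\mu\partial_\mu$ acts as $-4\zeta^3+x\zeta$ up to terms that do not raise the order. Consequently
\[
D_1=\partial_x^2+\mu,\qquad D_2=2\mu\partial_\mu-2\partial_x^3-6\mu\partial_x-x\partial_x
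\]
act as $2\zeta\partial_x$ and $-6\zeta\partial_x^2$, up to such terms. All these operators preserve the form $e\Phi$ with $e$ entire. Thus $\partial_x,D_1,D_2$ map $H_j$ to $H_{j+1}$, and send the leading coefficient $c_j$ to $c_j$, $2c_j'$, $-6c_j''$, respectively. We obtain
\begin{equation}\label{eq:flag}
\cF_j+\cF_j'+\cF_j''\subset\cF_{j+1}.
\end{equation}

Define $d_1\le\dots\le d_n$ by $\dim\cF_j=\#\{i:d_i\le j\}$. For large $j$ we have $\dim H_j=\sum_i(j+1-d_i)$, so \eqref{eq:RR} gives $\sum d_i=-nd$. As the triple is not balanced, $d_1<-d$. Hence $d_n\ge d_1+2$.

\emph{Step 2: a constant member of the flag.} Put $j=d_1$, so that $0\ne\cF_j\subset\cF_{j+1}\ne\C^n$. Suppose that $\cF_j$ is not constant. Since $n\le3$, on a smaller disc we have $\cF_{j+1}=\cF_j+\cF_j'$. Then \eqref{eq:flag} shows that $\cF_{j+1}$ is constant. In either case some $\cF_l$, of dimension $m$ with $0<m<n$, is constant.

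\emph{Step 3: a subsystem.} Choose sections $\varphi^i$ of $H_{d_i}$, $i\le m$, with independent leading coefficients. Let $\cN$ be the span of all $\partial_x^k\varphi^i$ over the functions of $x$. Induction on the order shows that $\cN$ contains all sections of $H_l$. Since $\cF_l$ is constant, $D_1$ and $D_2$ map $H_l$ into $H_l+\partial_xH_l\subset\cN$. So $\mu\varphi^i$ and $\mu\partial_\mu\varphi^i$ lie in $\cN$. These two operators commute with $\partial_x$, and hence they preserve $\cN$.

Now fix $x$. Comparison of leading terms shows that $\cN(x)$ is a free $\C[\mu]$-module with basis $\varphi^i,\partial_x\varphi^i$. These rows form a $2m\times2n$ matrix $\Xi$. Its expansion shows that it has rank $2m$. It solves a linear system in $\mu$, so its kernel is a constant subspace of dimension $2(n-m)$.

\emph{Step 4: the invariant subspace.} Write $\Xi_k\sim c(\zeta_k)\chi(\zeta_k)$, and let $\cV$ be the space of $w\in\C^n$ for which $c(\zeta)E(\zeta)w=0$ formally. The matrix $c$ has rank at least $m$, so $\dim\cV\le n-m$.

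Suppose that $\Xi_kw+\Xi_{k+1}\tilde w=0$. On the central ray of $\Sigma_k$ the first term is recessive, which forces $\tilde w\in\cV$. On the central ray of $\Sigma_{k+1}$ we get $w\in\cV$ in the same way. By dimensions, $\Ker(\Xi_k,\Xi_{k+1})=\cV\oplus\cV$ for every $k$. Therefore each $S_k$ preserves $\cV\oplus\cV$. So $\cV$ is invariant, of dimension $n-m$.

The elements of $\cN(x)$ vanish on $\cV\oplus\cV$. For large $j$, formula \eqref{eq:RR} for $\cD/\cV$ gives
\[
m(j+1)+nd-\delta(\cV)\ge\sum_{i\le m}(j+1-d_i).
\]
Since $d_m<d_{m+1}$, we have $\sum_{i\le m}d_i<-md$. Hence $\delta(\cV)<(n-m)d$, and the triple is not semistable.
\end{proof}

\subsection{An obstruction in size four}

\begin{proof}[Proof of Theorem \ref{thm:ss}\,{\rm(iii)}]
Let $J=\left(\begin{smallmatrix}0&I_2\\-I_2&0\end{smallmatrix}\right)$ and $X^*=J^{-1}X^tJ$. Take an invertible solution of $U''=U(U^*U-x/2)$ near $x=0$, and put $V=U^*$. Then $V''=vV$, so $a=UV'-U'V$ is constant. By \eqref{eq:g}, $f=U'U^{-1}$ and $g=UV$ solve $\PII1$. Both the $x$-equation and \eqref{eq:A} preserve the \emph{symmetric} form
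\[
\Omega=\begin{pmatrix}0&J\\-J&0\end{pmatrix}.
\]

\emph{Choice of the solution.} We impose two Zariski open conditions on $(U(0),U'(0))$:
\begin{itemize}
\item $a$ has four distinct non-zero eigenvalues;
\item $v(0)$ and $T$ have no common non-trivial invariant subspace.
\end{itemize}
The first can be met, because $a$ is an arbitrary element of $\mathfrak{sp}_4$. For the second, note that $T\in\mathfrak{sp}_4$ and the invertible matrix $v(0)=v(0)^*$ can be prescribed independently. Take $T=\diag(1,2,-1,-2)$, and take $v(0)$ with non-zero entries in positions $(1,2),(2,3),(3,4),(4,1)$.

Both conditions are invariant under scaling of the initial data. We may therefore assume that the eigenvalues of $T$, and of the residue $R_0$ of $\cA$ at $x=0$, have modulus less than $1/20$.

\emph{Irreducibility.} Let $\cV$ be a non-trivial invariant subspace. The index of $\cD/\cV$ is an integer of modulus less than $1$, so it is zero. By \eqref{eq:RR}, the space $H_0$ of $\cD/\cV$ has dimension at least $4-\dim\cV$. In the block triangular form, its leading coefficients lie in a fixed $T$-invariant space $\cF$ of rows, of dimension $4-\dim\cV$. So this space $H_0$ is $\{p\psi:p\in\cF\}$. Applying $\partial_x^2+\mu$ gives $\cF v\subset\cF$. This contradicts the second condition.

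\emph{A shift of the exponents.} The matrix $R_0\in\mathfrak{so}(\Omega)$ has rank $4$, and its non-zero eigenvalues are those of $a$. Since it is non-resonant, $\Psi_3(\mu,0)=Q\mu^{R_0}C_0$ with $C_0$ constant and a unique $Q\in GL_8(\cO)$ such that $Q(0)=I$. By uniqueness, $Q$ is orthogonal for $\Omega$. The $x$-equation then gives $\Psi_3=Q(\mu,x)\mu^{R_0}C_0$ with $Q$ orthogonal for all small $x$.

Choose a pair $\pm\rho$ of non-zero eigenvalues of $R_0$. Let $\Delta\in\mathfrak{so}(\Omega)$ act as $\pm1$ on their eigenlines and as $0$ on the other eigenspaces. Keep $E$ and $s$, and put $\widetilde\Phi=\mu^{R_0+\Delta}C_0$. This is an irreducible triple of index $0$. Choose a $4\times8$ matrix $C$ with kernel $\Ker R_0$, and define $\tilde a$ by $C(R_0+\Delta)=\tilde aC$. We obtain an irreducible datum for $\PII1$ with coefficient $\tilde a$.

Suppose that it is balanced. For a generic small $x$, Lemma \ref{lem:inv} gives $\widetilde\Psi=\widetilde Q\widetilde\Phi$. The ratio
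\[
Z=\widetilde\Psi\Psi_3^{-1}=\widetilde Q\mu^\Delta Q^{-1}
\]
is holomorphic and invertible at infinity. Its only pole is a simple pole at $0$, with residue of rank one. So $Z=Z_0+Z_1/\mu$, where $Z_0$ is invertible and $Z_1$ has rank one.

The matrix $Z\Omega^{-1}Z^t=\widetilde Q\Omega^{-1}\widetilde Q^t$ is entire and bounded, hence constant. The vanishing of its coefficient of $\mu^{-1}$ says that $Z_1\Omega^{-1}Z_0^t$ is skew-symmetric. But a skew-symmetric matrix cannot have rank one. So the datum is not balanced, and by Theorem \ref{thm:RH} it comes from no solution.
\end{proof}

\section{Discussion}

Theorem \ref{thm:RH} holds for all $n$, but we have an algebraic description of the image only for $n\le3$. Theorem \ref{thm:ss}\,(iii) shows that semistability is not enough in general. We do not know whether hidden orthogonal structures account for all exceptions.

For $\PII0$ with non-scalar $b$ the operator $\mu\partial_\mu$ does not act on the wave functions, and our proof of Theorem \ref{thm:ss} does not apply. If $b$ is not diagonalizable, the finite singular points may be irregular. Theorem \ref{thm:RH} covers this case, but we have not put its local data in closed form. The Poisson structures on these monodromy manifolds, raised in \cite{B}, are not treated here.

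\end{document}
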